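\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rs}{\widehat{\C}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\bdry}{\partial}
\newcommand{\Imag}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{On the critical sets of postcritically finite rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the critical sets of critically fixed rational maps with $n$
critical points are dense among all configurations of $n$ points on the sphere.
More generally, any self-map of an $n$-point set is a limit of the postcritical
dynamics of rational maps with at most $5n$ distinct critical points.
\end{abstract}

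\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:\rs\to\rs$ be a rational map of degree at least two. Write $C(f)$ for its
set of critical points, which we always count \emph{without} multiplicity, and
\[ P(f):=\bigcup_{k\geq 1} f^k(C(f)) \]
for its postcritical set. The map is \emph{postcritically finite} if $P(f)$ is
finite, and \emph{critically fixed} if it is the identity on $C(f)$. The
combinatorics of critically fixed maps is completely understood: they correspond
to connected planar multigraphs without loops \cite{CGNPP, Hl}. This article is
about their geometry. Where on the sphere can the critical points lie?

Fix $n\geq 3$, distinct points $x_1,\ldots,x_n\in\rs$, and a map $F$ from
$\{1,\ldots,n\}$ to itself. Put $X=(x_1,\ldots,x_n)$. We say that $f$
\emph{realizes $(X,F)$ to within $\epsilon$} if $P(f)$ consists of $n$ points
$y_1,\ldots,y_n$, each $y_i$ is within spherical distance $\epsilon$ of $x_i$, and
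\[ f(y_i)=y_{F(i)},\qquad i=1,\ldots,n. \]
DeMarco, Koch and McMullen \cite[Theorem 1.3]{DKM} proved that such an $f$ exists
for every $X$, $F$ and $\epsilon>0$. Their maps are built from high iterates of a
Latt\`es map, so the number of critical points tends to infinity with the degree.
It is natural to ask whether the number of critical points can be kept bounded,
and whether those outside $P(f)$ can be avoided altogether. We have not seen these
questions stated in print. Here we answer both.

If $C(f)=P(f)$, then $f$ maps $P(f)$ onto itself, so $F$ must be a permutation.
Our main result is that there is no other restriction.

\begin{theorem}
\label{thm:perm}
Suppose $F$ is a permutation. For every $X$ and every $\epsilon>0$, the pair
$(X,F)$ is realized to within $\epsilon$ by a rational map $f$ with $C(f)=P(f)$.

In particular, the critical sets of critically fixed rational maps with exactly
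$n$ critical points are dense in the moduli space $\mathcal{M}_{0,n}$.
\end{theorem}

For arbitrary $F$, we have

\begin{theorem}
\label{thm:general}
For every $X$, $F$ and $\epsilon>0$, the pair $(X,F)$ is realized to within
$\epsilon$ by a rational map $f$ with $P(f)\subset C(f)$ and $\#C(f)\leq 5n$.
\end{theorem}

The maps in both theorems are hyperbolic, since every cycle in $P(f)$ is
superattracting. When $F$ is the identity, each $y_i$ has to be a critical value,
so $\#C(f)\geq n$. Thus Theorem \ref{thm:perm} then uses the fewest critical points
possible, and the linear growth in Theorem \ref{thm:general} cannot be improved.
The error $\epsilon$ is unavoidable when $n\geq4$, because hyperbolic
postcritically finite maps form countably many conjugacy classes. We do not address
\cite[Question 1.2]{DKM}, which asks for an exact realization, with any number of
critical points, when the $x_i$ are algebraic.

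Both theorems will be deduced from a statement in which no dynamics appears. Given
$X$ and numbers $a_i\geq0$, not all zero, Strebel's theorem cuts the sphere along
a graph into disks centered at those $x_i$ for which $a_i>0$. Each punctured disk
is a flat half-infinite cylinder of perimeter $a_i$; see
\S\ref{secn:arcs}. In general, an edge of this graph may have the same disk on
both of its sides.

\begin{theorem}
\label{thm:loopless}
For every configuration of $n\geq3$ distinct points of $\rs$, the perimeters can
be chosen so that each edge of the Strebel graph separates two different disks.
\end{theorem}

The proof is a degree argument on the simplex of perimeters, of the kind behind the
Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}.

To pass from Theorem \ref{thm:loopless} to rational maps, we use the ``blowing up''
surgery of Pilgrim and Tan Lei \cite{PT}. As in \cite{CGNPP}, it is applied to every
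edge of a planar graph, here the dual of a Strebel graph. The surgery requires
edges with distinct endpoints, and Theorem \ref{thm:loopless} supplies them. When
each edge is blown up many times, the critical points lie close to the centers of
the Strebel disks, wherever the critical values are. A link of this sort between
highly ramified covers and Strebel differentials was found, by a saddle-point
argument, by Gaberdiel, Gopakumar, Knighton and Maity \cite{GGKM}; we prove the
version we need in \S\ref{secn:maps}. Brouwer's theorem then matches critical
points with critical values. Bishop and Lazebnik \cite{BL} combined a fixed-point
theorem with dilatations of small support in a similar way, for transcendental maps.

Finally, Theorem \ref{thm:perm} has no analog for polynomials with four or more
finite critical points.

\begin{theorem}
\label{thm:poly}
No critically fixed polynomial has all of its finite critical points in the two
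disks $|z|\leq 1/400$ and $|z-1|\leq 1/400$, with at least two in each.
\end{theorem}

We finish with some examples, and an application to multiarrangements of lines.

\section{Arc systems and their flat surfaces}
\label{secn:arcs}

\subsection{Arc systems}
Let $Z$ be a set of $N\geq3$ points in the oriented sphere $S^2$. An \emph{arc} is
a path with endpoints in $Z$ whose interior is embedded in $S^2\setminus Z$. It is
a \emph{loop} if its endpoints coincide; in that case we require each of its two
complementary open disks to contain a point of $Z$. An \emph{arc system} $\GGG$ is a
set of arcs with disjoint interiors, no two of which are isotopic relative to $Z$.
It has at most $3N-6$ members. Its \emph{faces} are the components of the
complement of the union of its arcs. We say $\GGG$ \emph{fills} if each face is an
open disk containing at most one point of $Z$.

By a \emph{triangulation} we mean an arc system \emph{without loops}, all of whose
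faces are three-sided disks containing no point of $Z$. We then call the arcs
\emph{edges} and the points of $Z$ \emph{vertices}. Two vertices may be joined by
several edges, but each triangle has three distinct vertices.

\subsection{Flat surfaces}
\label{subsecn:flat}
Suppose $\GGG$ fills, and give each arc $e$ a weight $w_e>0$. Thicken $e$ to a
Euclidean strip
\[ R_e=\{\zeta=s+it \;:\; 0\leq s\leq w_e,\ t\in\R\}, \]
whose two ends go out to the endpoints of $e$. The \emph{core} of $e$ is the
segment $t=0$. It divides each boundary line of $R_e$ into two rays. Now collapse
each face, by gluing isometrically the two rays which run into each of its corners.
The initial points of these rays become a single point, the \emph{center} of the
face.

For $z\in Z$, let $a_z$ be the total weight of the arcs ending at $z$, with loops
counted twice. If $a_z>0$, the half-strips around $z$ form a half-infinite cylinder
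of perimeter $a_z$, and we compactify it by adding the point $z$. If $a_z=0$, we
place $z$ at the center of the face containing it. The result is a Riemann sphere
$S(\GGG,w)$ marked by $(S^2,Z)$, and hence a point $\tau(\GGG,w)$ of the
Teichm\"uller space $\TTT(Z)$. It is unchanged when $w$ is multiplied by a constant.

The quadratic differential $d\zeta^2$ is the Strebel differential with perimeters
$a_z$, and the union of the cores is the \emph{Strebel graph}. The core of $e$ has
the same disk on both sides precisely when $e$ is a loop.

\subsection{The cell decomposition}
Let $\AAA(Z)$ be the set of isotopy classes of weighted filling arc systems with
$\sum a_z=1$. We topologize it as a subspace of the arc complex: the weights are
(half of) the barycentric coordinates, and an arc is deleted when its weight
reaches zero. Let $\Delta$ be the closed simplex
$\{a\in\R^Z : a_z\geq0,\ \sum a_z=1\}$. We use the following form of Strebel's
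theorem \cite{St}; see Harer \cite[\S1]{Ha} and Looijenga \cite{Lo}.

\begin{theorem}[Strebel, Harer]
\label{thm:strebel}
The map $(\GGG,w)\mapsto(\tau(\GGG,w),(a_z)_{z\in Z})$ is a homeomorphism
$\AAA(Z)\to\TTT(Z)\times\Delta$.
\end{theorem}

To \emph{normalize} a sphere marked by $Z$ is to identify it conformally with $\rs$
so that three chosen points of $Z$ go to three chosen points of $\rs$. The positions
of the remaining points then depend continuously on the point of $\TTT(Z)$.

\section{Proof of Theorem \ref{thm:loopless}}
\label{secn:loopless}

\subsection{Removing the loops}
Let $Z\subset\rs$ be the given set and let $\tau\in\TTT(Z)$ be the standard complex
structure. For $a\in\Delta$, let $\GGG(a)$ be the weighted arc system corresponding
to $(\tau,a)$. Let $\ell_z(a)\geq0$ be the total weight of its loops based at $z$.
The total weight of the loops at $z$ is linear on each simplex of the arc complex,
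so $\ell_z$ is continuous on $\Delta$ by Theorem \ref{thm:strebel}. We need two facts.
\begin{enumerate}
\item[(i)] If $a_z=0$, then $\ell_z(a)=0$.
\item[(ii)] For each $a\in\Delta$, there is some $z$ with $\ell_z(a)=0$.
\end{enumerate}
The first is clear, and so is the second if $\GGG(a)$ has no loops. Otherwise, among
the open disks bounded by loops of $\GGG(a)$, choose one, $D$, containing as few
points of $Z$ as possible. Take $z\in D\cap Z$. A loop at $z$ would lie in $D$, and
would bound an open disk contained in $D\setminus\{z\}$. This contradicts the choice
of $D$, so $\ell_z(a)=0$.

Suppose now that $\GGG(a)$ has a loop for every $a\in\Delta$. Then
\[ r(a):=\frac{(\ell_z(a))_{z\in Z}}{\sum_{z\in Z}\ell_z(a)} \]
is continuous, and it maps $\Delta$ into $\bdry\Delta$ by (ii). If $a$ lies in the
facet $a_z=0$, then by (i) so does the whole segment from $a$ to $r(a)$. Hence
$r|_{\bdry\Delta}$ is homotopic, within $\bdry\Delta$, to the identity. It is also
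null-homotopic, since it extends over $\Delta$. This is impossible, as
$\bdry\Delta$ is a sphere. So some $\GGG(a)$ has no loops. \qed

\subsection{Completing to a triangulation}
The arc system just found need not be a triangulation, and some of its perimeters
may vanish. A small perturbation takes care of both defects.

\begin{lemma}
\label{lemma:complete}
Every arc system without loops is contained in a triangulation.
\end{lemma}

\begin{proof}
Enlarge it to a maximal arc system $\GGG$ without loops. The graph with vertex set
$Z$ and edge set $\GGG$ is connected, since otherwise we could add an arc joining
two of its components. So its faces are polygons. None has one side, as there are no
loops. None has two sides, as no two arcs are isotopic and $N\geq3$.

Suppose a face has at least four sides. Let four consecutive corners be at
$v_1,v_2,v_3,v_4$. Draw the diagonal from the first corner to the third, and the one
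from the second to the fourth. If both were closed curves then, since $v_1\neq v_2$,
they would meet exactly once, and transversely. That cannot happen on a sphere. So
one diagonal has distinct endpoints.

If this diagonal were isotopic to an arc of $\GGG$, the two would bound a bigon
containing no point of $Z$, and hence no other arc of $\GGG$. This bigon would be one
of the two pieces into which the diagonal cuts the face. But both pieces have at
least three sides. So the diagonal can be added to $\GGG$, contrary to maximality.
\end{proof}

\begin{corollary}
\label{cor:dense}
Let $Z\subset\rs$ be a finite set with at least three points. There are a
triangulation $\GGG$ of $(S^2,Z)$ and positive weights $w$ such that, after
normalization, each vertex of $S(\GGG,w)$ is as close as we please to the
corresponding point of $Z$.
\end{corollary}

\begin{proof}
Complete the arc system given by Theorem \ref{thm:loopless} to a triangulation, and
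give each new edge weight $\delta$. After rescaling, this is a continuous path in
$\AAA(Z)$ for $\delta\geq0$. Let $\delta\to0$ and apply Theorem \ref{thm:strebel}.
\end{proof}

\section{From colored triangulations to rational maps}
\label{secn:maps}

Throughout this section, $\GGG$ is a triangulation with vertex set $Z$, and
$c:Z\to\{1,\ldots,n\}$ is a \emph{coloring}: adjacent vertices receive different
colors. Call $Y=(y_1,\ldots,y_n)\in\C^n$ \emph{generic} if no three of the $y_i$ lie
on a line. In particular, the $y_i$ are then distinct.

\subsection{Blowing up the edges}
\label{subsecn:blow}
Let $Y$ be generic, and let $m=(m_e)$ assign a positive integer to each edge.

Suppose a triangle $T$ of $\GGG$ has vertices $z,z',z''$ in positive order. Let
$T_Y\subset\rs$ be the closed Jordan domain to the left of the closed polygonal path
through $y_{c(z)},y_{c(z')},y_{c(z'')}$. It is either a Euclidean triangle or the
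closure of the complement of one. Gluing the domains $T_Y$ in the pattern of $\GGG$
would give a branched covering of $\rs$. We blow up each edge $e$ of this covering
$m_e$ times, as follows.

Take the strip $R_e$ of width $m_e$. Let $z$ and $z'$ be the endpoints of $e$ at
$t=+\infty$ and $t=-\infty$, respectively, and put $y=y_{c(z)}$, $y'=y_{c(z')}$.
Define
\begin{equation}
\label{eqn:E}
E_e:R_e\to\rs,\qquad
E_e(\zeta)=\frac{y+y'\exp(2\pi i\zeta)}{1+\exp(2\pi i\zeta)}.
\end{equation}
This map is locally injective. It sends each boundary line homeomorphically onto
the open segment from $y$ to $y'$, and exhibits $R_e$ as $m_e$ copies of the sphere
slit along that segment. Use $E_e$ to attach each boundary line of $R_e$ to the
corresponding side of $T_Y$, where $T$ is the triangle which that line faces. Doing
so for all edges gives a sphere $D_m(Y)$ marked by $(S^2,Z)$, and a map
\[ f_{m,Y}:D_m(Y)\to\rs \]
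equal to $E_e$ on each $R_e$ and to the inclusion on each $T_Y$.

This map preserves orientation on each piece, so it is a local homeomorphism across
the seams. Near a vertex $z$, the pieces map to consecutive sectors at $y_{c(z)}$. A
strip contributes the angle $2\pi m_e$, and a triangle contributes a positive angle.
So $f_{m,Y}$ is a branched covering, and its local degree at $z$ exceeds
$\sum_{e\ni z}m_e$. Give $D_m(Y)$ the complex structure for which $f_{m,Y}$ is
holomorphic. After normalization, $f_{m,Y}$ is a rational map, and
\begin{equation}
\label{eqn:crit}
C(f_{m,Y})=Z,\qquad f_{m,Y}(z)=y_{c(z)}\quad(z\in Z).
\end{equation}

Fix one normalization for all spheres marked by $Z$. Let $p_m(Y)\in\rs^Z$ record the
positions of the vertices in $D_m(Y)$.

\subsection{Moving the critical values}
Let $B\subset\C^n$ be a compact connected set of generic configurations.

\begin{lemma}
\label{lemma:equi}
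The maps $p_m:B\to\rs^Z$, for all $m$, form an equicontinuous family.
\end{lemma}

\begin{proof}
Let $Y,Y'\in B$. For each triangle $T$, take the real-affine map of $\C$ sending the
vertices of $T_Y$ to those of $T_{Y'}$. It preserves orientation because $B$ is
connected. It extends to a quasiconformal map of $\rs$ carrying $T_Y$ to $T_{Y'}$.

On a boundary line of $R_e$, formula \eqref{eqn:E} is a convex combination of $y$
and $y'$ whose coefficients depend only on $\zeta$. So these affine maps fit together
with the identity on the strips. We obtain a quasiconformal map $D_m(Y)\to D_m(Y')$
respecting the vertices. Its dilatation does not depend on $m$, and tends to $1$ as
$Y'\to Y$. Finally, quasiconformal maps of $\rs$ which fix three given points tend
uniformly to the identity as their dilatations tend to $1$.
\end{proof}

\subsection{Large multiplicities}
The surfaces $S(\GGG,m)$ and $D_m(Y)$ are made from the same strips. They differ
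only in that the triangles are collapsed in the first. By a \emph{collar} we mean
the closed substrip of $R_e$ of width $1/2$ along one of its boundary lines.

\begin{lemma}
\label{lemma:qc}
Fix a generic $Y$. There is a constant $K$ such that, for every $m$, there is a
$K$-quasiconformal homeomorphism $S(\GGG,m)\to D_m(Y)$ which respects the vertices
and is the identity on each strip outside its two collars.
\end{lemma}

\begin{proof}
Fix a triangle $T$. Let $\Omega\subset S(\GGG,m)$ be the union of the three collars
facing $T$. Let $\Omega'\subset D_m(Y)$ be the union of the same collars with $T_Y$,
the vertices being omitted. Each of $\Omega,\Omega'$ is a closed disk with three
boundary points removed, and they are bounded by the same three lines. Since $E_e$
has period $1$, these surfaces and this identification of their boundaries do not
depend on $m$. It therefore suffices to find one quasiconformal map
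$\Omega\to\Omega'$ which is the identity on the three lines.

Consider the ends of $\Omega$ and $\Omega'$ at a vertex $z$. Put $y=y_{c(z)}$, and
let $u_0,u_1$ be the other two vertices of $T_Y$. The end of $\Omega$ is a flat
half-strip with coordinates $(s,t)\in[0,1]\times[t_0,\infty)$, where
$t=|\Imag\zeta|$. We number $u_0,u_1$ so that the side $s=j$ belongs to the strip
attached along the segment from $y$ to $u_j$.

The map $f=f_{m,Y}$ sends each collar onto a half-plane. So the end of $\Omega'$ is
a sector at $y$ of some angle $\theta$, equal to $2\pi$ plus the angle of $T_Y$. A
branch of $\frac{1}{2\pi i}\log(f-y)$ identifies it conformally with a vertical
half-strip of width $\theta/2\pi$, in which the height is
$-\frac1{2\pi}\log|f-y|$. On its two sides $\exp(2\pi i\zeta)$ is negative, and
\eqref{eqn:E} shows that the point with parameter $t$ on side $j$ has height
\[ \beta_j(t)=\frac1{2\pi}\log\frac{\exp(2\pi t)-1}{|u_j-y|},\qquad j=0,1. \]
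The difference $\beta_1-\beta_0$ is constant, and $\beta_j'(t)\to1$ as $t\to\infty$.
Hence, for $t_0$ large,
\[ (s,t)\mapsto\Big(\frac{\theta s}{2\pi},\ (1-s)\beta_0(t)+s\beta_1(t)\Big) \]
is a bi-Lipschitz map from the end of $\Omega$ onto the part of the end of $\Omega'$
beyond a straight cross-cut. It has the required boundary values.

Do this at all three ends. What remains of each of $\Omega,\Omega'$ is a closed
Jordan domain in a Riemann sphere, bounded by six analytic arcs which meet at angles
in $(0,\pi)$. Both domains are therefore quasidisks. The map already defined between
their boundaries preserves orientation and is a diffeomorphism on each closed arc,
so it is bi-Lipschitz. It follows that it extends quasiconformally to the interior
\cite[Chapter IV]{Ah}.
\end{proof}

\begin{proposition}
\label{prop:limit}
Let $w$ be positive weights on $\GGG$, and put $m^k_e=\lceil kw_e\rceil$. As
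$k\to\infty$, the positions $p_{m^k}(Y)$ converge, uniformly for $Y\in B$, to the
positions of the vertices in $S(\GGG,w)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:equi}, it is enough to prove convergence for each fixed $Y$.
The maps
\[ s+it\mapsto (m^k_e/w_e)s+ikt \]
of the strips fit together to give a homeomorphism $S(\GGG,w)\to S(\GGG,m^k)$ whose
dilatation tends to $1$. Follow it by the map of Lemma \ref{lemma:qc}. We obtain maps
$h_k:S(\GGG,w)\to D_{m^k}(Y)$ of uniformly bounded dilatation.

Seen in $S(\GGG,w)$, the collars have width $O(1/k)$. So the Beltrami coefficient of
$h_k$ tends to zero in the interior of each strip, hence almost everywhere. After
normalization, the $h_k$ are self-maps of $\rs$ fixing three points. By the
convergence theorem for the Beltrami equation \cite{AB}, they tend uniformly to the
identity.
\end{proof}

\section{Proof of Theorem \ref{thm:perm}}
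\label{secn:perm}

Choose a coordinate on $\rs$ in which $\infty$ lies on no circle through three of
the $x_i$. Then $X$ is generic. It is enough to approximate $X$ in the Euclidean
metric of this coordinate. For small $\epsilon>0$, the set
\[ B:=\{Y\in\C^n : y_i=x_i \text{ for } i\leq3,\
|y_i-x_i|\leq\epsilon \text{ for } i>3\} \]
consists of generic configurations. The next statement holds for any map $F$.

\begin{proposition}
\label{prop:fixed}
Suppose we are given a triangulation $\GGG$ with vertex set $Z$, positive weights
$w$, a coloring $c$ using all $n$ colors, and distinct vertices $z_1,\ldots,z_n$
with $c(z_i)=F(i)$. Normalize so that $z_i$ is at $x_i$ for $i\leq 3$, and suppose
that in $S(\GGG,w)$ each $z_i$ is at distance less than $\epsilon$ from $x_i$.

Then there are $Y\in B$ and a rational map $f$ with $\#C(f)=\#Z$ such that
\[ P(f)=\{y_1,\ldots,y_n\}\subset C(f),\qquad f(y_i)=y_{F(i)}. \]
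The local degrees at all critical points can be taken arbitrarily large.
\end{proposition}

\begin{proof}
Let $\Phi_k(Y)$ list the positions of $z_1,\ldots,z_n$ in $D_{m^k}(Y)$. The map
$\Phi_k$ is continuous by Lemma \ref{lemma:equi}. By Proposition \ref{prop:limit},
it sends $B$ into $B$ for all large $k$. As $B$ is compact and convex, Brouwer's
theorem gives $Y\in B$ with $\Phi_k(Y)=Y$.

Put $f=f_{m^k,Y}$. The vertex $z_i$ is now the point $y_i$. By \eqref{eqn:crit},
each $y_i$ is critical, $f(y_i)=y_{F(i)}$, and $f$ has $\#Z$ critical points. Since
all colors are used, the set of critical values is $\{y_1,\ldots,y_n\}$. This set
is forward invariant, so it equals $P(f)$. The local degrees tend to infinity
with $k$.
\end{proof}

Now let $F$ be a permutation. Apply Corollary \ref{cor:dense} to
$Z=\{x_1,\ldots,x_n\}$, and let $z_i$ be the vertex corresponding to $x_i$. Put
$c(z_i)=F(i)$. Since $F$ is bijective and $\GGG$ has no loops, $c$ is a coloring
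which uses every color. Proposition \ref{prop:fixed} gives a map with $\#C(f)=n$,
and hence with $C(f)=P(f)$. When $F$ is the identity, this map is critically fixed.
\qed

\section{Proof of Theorem \ref{thm:general}}

If $F$ is not injective, the rule $c(z_i)=F(i)$ may give two adjacent vertices the
same color. We get around this by adding vertices.

\subsection{Inserting a vertex}

\begin{lemma}
\label{lemma:insert}
Let $(\GGG,w)$ be a weighted triangulation with vertex set $Z$, with $S(\GGG,w)$
normalized. Let $q$ be an interior point of the core of an edge $e$ with endpoints
$z,z'$, and let $\eta>0$. Then there is a weighted triangulation $(\GGG',w')$ with
one more vertex $v$, such that
\begin{enumerate}
\item $v$ is adjacent exactly to $z$ and $z'$, and adjacency among the old vertices
is unchanged;
\item in $S(\GGG',w')$, normalized in the same way, each old vertex is within $\eta$
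of its former position;
\item $v$ and the cores of the two edges at $v$ lie within $\eta$ of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the point $\zeta=s$ of $R_e$. Replace $e$ by two copies, of weights $s$
and $w_e-s$, which bound a bigon containing a new marked point $v$. This arc system
fills $(S^2,Z\cup\{v\})$. Its flat surface is the old one, with $v$ placed at $q$.
Join $v$ to $z$ and to $z'$ by arcs of weight $\delta$. We get a triangulation
satisfying (1). By Theorem \ref{thm:strebel}, as $\delta\to0$ the old vertices tend
to their former positions, and $v$ tends to $q$.

The new surface can also be described as follows. Widen $R_e$ to width
$w_e+\delta$, slit it along $[s,s+\delta]$, and sew in a half-infinite cylinder of
perimeter $2\delta$ ending at $v$. The two sides of the slit are the cores of the
edges at $v$. Fix $\rho<\min(s,w_e-s)$. The annulus $\delta<|\zeta-s-\delta/2|<\rho$
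separates the closed cylinder from $Z$, and in particular from the three normalized
points. Its modulus tends to infinity as $\delta\to0$. So the spherical diameter of
the closed cylinder tends to zero, which gives (3).
\end{proof}

A coloring of $\GGG$ extends to $\GGG'$: we may give $v$ any color other than $c(z)$
and $c(z')$.

\subsection{The construction}
Suppose first that $n\geq4$. Choose small disjoint open disks $U_i$ centered at the
points $x_i$. By Corollary \ref{cor:dense}, there is a weighted triangulation with
$2n$ vertices whose flat surface has two vertices in each $U_i$. It is planar and has
no loops, so by the Four Color Theorem \cite{RSST} it has a coloring with colors in
$\{1,\ldots,n\}$. (For $n\geq5$, the Five Color Theorem suffices.)

We now apply Lemma \ref{lemma:insert} repeatedly. Each time, we take $\eta$ so small
that every vertex lying in one of the disks $U_i$ stays there.

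For $i=1,\ldots,n$ in turn, we create a vertex $z_i\in U_i$ of color $F(i)$. The
Strebel graph separates any two vertices, and $U_i$ contains at least two. So $U_i$
contains an interior point $q$ of the core of some edge, say with endpoints $z,z'$.

\smallskip
\noindent\underline{Case I}: neither $z$ nor $z'$ has color $F(i)$. Insert a vertex
near $q$, give it the color $F(i)$, and call it $z_i$.

\smallskip
\noindent\underline{Case II}: one of them, say $z$, has color $F(i)$. Insert a
vertex $v$ near $q$, so that the core of the edge $vz'$ lies in $U_i$. Give $v$ a
color different from $c(z)$ and $c(z')$. Neither endpoint of $vz'$ has color $F(i)$,
so we may apply Case I to this edge.

\smallskip
At this stage there are at most $4n$ vertices. For each color not yet used, insert
a vertex of that color on any edge. The final triangulation has at most $5n$
vertices, uses every color, and has $z_i\in U_i$ and $c(z_i)=F(i)$. If the disks
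$U_i$ are small enough, the M\"obius transformation moving $z_1,z_2,z_3$ to
$x_1,x_2,x_3$ leaves each $z_i$ at distance less than $\epsilon$ from $x_i$.
Proposition \ref{prop:fixed} now gives the theorem.

If $n=3$, positions play no role, since any three points can be normalized. Start
from the triangulation with three vertices and two triangles, colored with three
colors. Create $z_1,z_2,z_3$ by Cases I and II, on arbitrary edges, and apply
Proposition \ref{prop:fixed}. \qed

\section{Proof of Theorem \ref{thm:poly}}

Suppose $f$ is such a polynomial, of degree $d$; then $d\geq5$. Conjugating by
$z\mapsto1-z$ if necessary, we may assume that at least half of the $d-1$ zeros of
$f'$, counted with multiplicity, lie in the disk about $0$. The mean value of $f'$
on the segment joining two fixed points is $1$. So this disk contains a point $z_0$
with $|f'(z_0)|\geq1$.

Let $|z|=1/2$, and let $x$ be a zero of $f'$. If $x$ is in the disk about $0$, then
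$|z-x|\geq 99\,|z_0-x|$. If it is in the disk about $1$, then
$|z-x|\geq0.495\,|z_0-x|$. Multiplying over all zeros, we find
\[ |f'(z)|\geq(99\cdot0.495)^{(d-1)/2}>7^{d-1}. \]

The filled Julia set $K$ of $f$ is connected, because all finite critical points are
fixed. It meets both disks, so it meets the circle $|z|=1/2$. Pommerenke's
inequality \cite{Po} states that, for a continuum $K$ and a polynomial $g$ of
degree $d$,
\[ \max_K|g'|\leq\frac{e\,d^2}{2\operatorname{cap}K}\,\max_K|g|. \]
Take $g=f-x$ with $x\in K$. Since $f(K)=K$, we have
$\max_K|g|\leq\operatorname{diam}K\leq4\operatorname{cap}K$. Hence $7^{d-1}<2ed^2$,
which is false for $d\geq5$. \qed

\section{Examples}

\subsection*{Four points}
When $n=4$, equal perimeters always work in Theorem \ref{thm:loopless}. Any four
points are permuted transitively by a Klein four-group of M\"obius transformations.
By the uniqueness in Theorem \ref{thm:strebel}, this group preserves the arc system
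with equal perimeters, up to isotopy. So there are loops at all four points or at
none, and fact (ii) of \S\ref{secn:loopless} excludes the first alternative.

\subsection*{Five points}
When $n=5$, equal perimeters no longer suffice. Take a loop at $z_1$ separating
$\{z_2,z_3\}$ from $\{z_4,z_5\}$, and four arcs $z_1z_j$, all of weight $1$. Add arcs
$z_2z_3$ and $z_4z_5$ of weight $5$. This system fills, and each perimeter is $6$. By
the continuity of $\ell_{z_1}$, equal perimeters produce a loop on a nonempty open
set of configurations.

\subsection*{Multiarrangements}
A point $x_i\in\C$ determines a line in $\C^2$, the kernel of
$\alpha_i=\xi-x_i\eta$. Given positive integers $\mu_i$, consider the polynomial
vector fields $\theta$ for which $\alpha_i^{\mu_i}$ divides $\theta(\alpha_i)$ for
all $i$. They form a free module, with homogeneous generators of degrees
$d_1\leq d_2$ satisfying $d_1+d_2=\sum\mu_i$. Abe \cite[Theorem 0.1]{Abe} proved that
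$d_2-d_1\leq n-2$ whenever $\mu$ is \emph{balanced}, that is,
$2\mu_i\leq\sum_j\mu_j$ for all $i$.

Let $f=[p:q]$ be critically fixed of degree $d$, with critical points $x_i$ and
local degrees $\mu_i$. Then $p\,\partial_\xi+q\,\partial_\eta$ lies in this module,
so $d_1\leq d$. The Riemann--Hurwitz formula gives $\sum\mu_i=2d-2+n$. Thus $\mu$ is
balanced and $d_2-d_1\geq n-2$. By Theorem \ref{thm:perm} and the last assertion of
Proposition \ref{prop:fixed}, we conclude:

\begin{corollary}
Fix $n\geq3$ and $M\geq 1$. A dense set of arrangements of $n$ lines through the
origin of $\C^2$ carry a balanced multiplicity, with every $\mu_i\geq M$, for which
Abe's bound is attained.
\end{corollary}

\end{document}
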